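\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{cond}{Condition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mi}{\mathcal{I}}
\newcommand{\mj}{\mathcal{J}}
\newcommand{\mr}{\mathcal{R}}
\newcommand{\mx}{\mathcal{X}}
\newcommand{\my}{\mathcal{Y}}
\newcommand{\hb}{\widehat{B}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\cg}{\textup{\textbf{CG}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
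\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}
\title{Smoothing of general cones.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Pinkham's problem of deciding when a general cone is smoothable. Suppose that the variation of a family of cones generates the part of $T^1$ of non-negative weight as a module. We show that the general member is then smoothable only if it can be smoothed by sweeping out a cone. As a result, for all $r>n$, the union of $r$ general lines through the origin of $\C^n$ is smoothable if and only if $r$ general points of $\p^{n-1}$ form a hyperplane section of a smooth projectively normal curve. This forces $r\leq 30$ for $n=4$ and $r\leq 18$ for $n=5$, and it completes the list of smoothable cases for every $n\geq 6$. We also show that the apolar algebra of a general form of degree $d\geq 3$ in $n\geq 4$ variables is not smoothable, apart from at most twelve explicit pairs $(n,d)$.
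\end{abstract}
\maketitle

\section{Introduction.}
Throughout the paper the ground field is $\C$, and $P=\C[x_1,\ldots,x_n]$ is graded by giving positive integer weights to the variables. By a \emph{cone} we mean a scheme $X=\Spec R$, with $R=P/I$ and $I$ homogeneous, whose only non-smooth point is the origin. We allow $\dim X=0$. In the applications all weights are $1$.

One way to smooth $X$ is to add terms of lower degree to its equations. When the weights are $1$, this amounts to writing $X$ as a hyperplane section of the cone over a smooth subscheme of $\p^n$, and moving the hyperplane off the vertex. Pinkham \cite{Pi} called it sweeping out the cone. He showed that if $T^1_X$ vanishes in positive degrees, then all deformations of $X$ come from its projective closure, so that smoothability is a question of projective geometry. Without this vanishing, a smoothable cone need not have a smoothing of this kind (see \cite{St2} for an example).

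Non-smoothable curves were discovered by Mumford \cite{Mu}. Soon afterwards Pinkham \cite{Pi} found examples among the curves $L^n_r$, consisting of $r$ general lines through the origin of $\C^n$, and this led to the problem of finding the pairs $(n,r)$ for which $L_r^n$ is smoothable. It always is for $n\leq 3$. For $r\leq\binom{n+1}{2}$ there are no deformations of positive weight, and the answer is due to Pinkham and Stevens (\cite{Pi}, \cite{St1}, \cite{St2}). Greuel \cite{Gre} went further by comparing the number of moduli of $L^n_r$ with the dimension of a smoothing component. For fixed $n$ the first number is linear in $r$ and the second grows faster, so this comparison covers only finitely many $r$. Put
\[g(n,r):=\sum_{k\geq1}\max\Big\{0,\ r-\binom{n+k-1}{k}\Big\}.\]
Our first theorem holds for every $r$.

\begin{thm}[Theorem \ref{lines} and Corollary \ref{list}]\label{intro1}
Let $r>n\geq2$.
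\begin{enumerate}
\item $L^n_r$ is smoothable if and only if $r$ general points of $\p^{n-1}$ form a hyperplane section of a smooth connected projectively normal curve in $\p^n$.
\item If $L^n_r$ is smoothable, then $(n-3)\,g(n,r)\leq 2r-4$. In particular $L^4_r$ is not smoothable for any $r\geq31$, and $L^5_r$ is not smoothable for any $r\geq 19$.
\item For $n\geq6$, $L^n_r$ is smoothable if and only if
\[r\leq n+2+\frac6{n-5}\quad\text{and}\quad (n,r)\notin\{(6,10),(6,12),(7,11),(8,12)\}.\]
\end{enumerate}
\end{thm}
The part of (3) with $r\leq\binom{n+1}2$ is the result of Pinkham and Stevens. The inequality in (2) also comes out of a moduli count for curves with $r$ smooth branches which need not be straight (compare the large families in \cite[\S3]{St2}). Such a count concerns the general curve of that kind, and says nothing about its tangent cone.

The same difficulty occurs in dimension $0$. Iarrobino \cite{Ia} showed by counting parameters that general compressed algebras are usually not smoothable, but the count relies on inhomogeneous algebras. Buczy\'nska and Buczy\'nski \cite[\S6]{BB} raised the question whether a general homogeneous polynomial would do, for quintics in $5$ variables and for degree $9$ in $4$ variables. For general forms, tangent space computations give non-smoothability for cubics with $n=6$ or $n\geq8$ (\cite{IE}, \cite{Sz}) and in some further cases of odd degree (see \cite[Ch.~6]{IK} and \cite{Je}). They do not apply in even degree (Remark \ref{tangent}). We treat both parities at once.

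\begin{thm}[Corollary \ref{gor}]\label{intro2}
The apolar algebra of a general form of degree $d$ in $n$ variables is not smoothable in each of the following cases.
\begin{enumerate}
\item $n\geq4$ and $d\geq9$;
\item $n\geq5$ and $d\geq5$;
\item $n\geq8$ and $d\geq3$.
\end{enumerate}
\end{thm}
We make no claim about the twelve remaining pairs with $n\geq4$ and $d\geq3$. Nor do we decide whether the curve in Theorem \ref{intro1} (1) exists for $n=4$, $11\leq r\leq30$ or for $n=5$, $16\leq r\leq18$.

Both theorems follow from our main result (Theorem \ref{main}), which holds in any dimension and for any weights. It concerns a family of cones whose Kodaira--Spencer classes generate $T^1_{\geq0}$ \emph{as a module}, and it says that if the general member is smoothable, then it can be smoothed by adding terms of lower degree. The strategy is to smooth the total space of the family rather than a single fiber. The fibers may have many deformations of positive weight. The total space has none, because they are absorbed by coordinate changes in which the parameters of the family depend on $x$. This is a graded analogue of the rigidity of total spaces of versal deformations, studied by Buchweitz \cite{Bu}. It allows us to run Pinkham's argument on the total space.

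The paper is organized as follows. In \S\ref{pre} we fix the definitions and show that a family of smoothable cones can be smoothed simultaneously near a suitable point of the base. In \S\ref{total} we prove the main theorem, and in \S\ref{normal} we derive a numerical obstruction from it. The two applications are given in \S\ref{applines} and \S\ref{appapolar}.

\begin{flushleft}\emph{Notations.} Let $X=\Spec P/I$ be a cone and $R=P/I$.
\begin{itemize}
\item $M_k$ is the part of degree $k$ of a graded module $M$, and $M_{\geq k}$, $M_{\leq k}$ are the corresponding sums;
\item $N=\Hom_P(I,R)$, graded so that $N_k$ consists of the maps raising degrees by $k$;
\item $T^1$ is the quotient of $N$ by the submodule generated by the $\partial/\partial x_i$;
\item ``general'' means ``in a dense Zariski open subset''.
\end{itemize}
\end{flushleft}

\section{Preliminaries.}\label{pre}
\subsection{Negative smoothings.}\label{neg}
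A cone $X$ is \emph{smoothable} if the germ $(X,0)$ is the special fiber of a flat analytic germ over $(\C,0)$ whose other fibers are smooth. For $\dim X=0$ this is the usual notion for finite algebras. Let $z$ be a new variable of weight $1$.

\begin{defn}
A \emph{negative smoothing} of $X=\Spec R$ is a graded quotient $\tR=P[z]/\tI$ such that $z$ is not a zero divisor in $\tR$, $\tR/z\tR=R$, and $\Spec\tR/(z-1)$ is smooth.
\end{defn}
The function $z:\Spec\tR\to\C$ is then flat, and its fibers over nonzero points are isomorphic to each other. Hence $X$ is smoothable. Moreover $\Spec\tR$ is smooth outside the origin. This is clear where $z\neq0$, and along $z=0$ it holds because the Cartier divisor $X$ is smooth outside the origin. So if all weights are $1$, then $V=\Proj\tR$ is a smooth subscheme of $\p^n$.

\subsection{Families of cones.}\label{fam}
Let $U=\Spec B$ be a smooth irreducible affine variety. We grade $B[x]=B\otimes P$ with $B$ in degree $0$. A \emph{family of cones} over $U$ is a scheme $\mx=\Spec\mr$, where $\mr=B[x]/\mi$ is graded and flat over $B$, such that the fiber $X_u=\Spec R_u$ over every closed point $u$ is a cone. We write $I_u$, $N_u$, $T^1_u$ for the objects attached to $X_u$.

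We fix homogeneous generators $f_1,\ldots,f_s$ of $\mi$, of degrees $\delta_1,\ldots,\delta_s$. By flatness, the relations among the $f_i$ over $B[x]$ still generate all relations after any base change. Differentiating the equations along a tangent vector of $U$ gives the Kodaira--Spencer map
\[\kappa_u:T_uU\to (N_u)_0,\qquad \kappa_u(v)(f_i)=v(f_i).\]

We use the following standard facts. An isolated singularity has a versal deformation in the analytic category \cite{Gra}, and a small representative of it is also versal at all nearby points \cite{Bi}. The versal deformation can be chosen algebraic, and versality is open in that setting too (\cite{El}, \cite{Ar}). Thus the set of $u$ with $X_u$ smoothable is \'etale locally the inverse image of the union of the smoothing components, and it is Zariski closed in $U$. Therefore \emph{either the general $X_u$ is not smoothable, or every $X_u$ is smoothable.}

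\subsection{Simultaneous smoothing.}
\begin{lemma}\label{simul}
Assume that every $X_u$ is smoothable. Then there are a point $u_0\in U$ and a flat analytic germ $t:\my\to(\C,0)$, with special fiber the germ of $\mx$ at $(0,u_0)$, such that $\my\setminus\{t=0\}$ is smooth.
\end{lemma}
\begin{proof}
Take any $u_1\in U$. Let $Y\to S$ be a small representative of a versal deformation of $(X_{u_1},0)$, with critical locus finite over $S$. Let $\Delta\subset S$ be the image of the critical locus, and let $\Sigma$ be the closure of $S\setminus\Delta$, with its reduced structure. On a small neighborhood $\Omega$ of $u_1$ there is a map $\varphi:\Omega\to S$ such that $\mx$ and $\varphi^*Y$ are isomorphic near $\{0\}\times\Omega$.

After shrinking $\Omega$, the only singular point of $Y_{\varphi(u)}$ is the one corresponding to the vertex of $X_u$. By openness of versality, a smoothing of $X_u$ is induced by an arc in $S$ through $\varphi(u)$. The other points of this arc near $\varphi(u)$ lie outside $\Delta$, as the critical locus is finite over $S$. Hence $\varphi(\Omega)\subset\Sigma\cap\Delta$.

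Let $Z\subset\Omega\times\Sigma$ be the graph of $\varphi$. It is contained in the nowhere dense analytic subset $Z'=\Omega\times(\Sigma\cap\Delta)$. By blowing up $Z$ and resolving singularities, we get a proper surjective map $p:W\to\Omega\times\Sigma$ such that $W$ is smooth, $p^{-1}(Z')$ is a divisor with simple normal crossings, and $p^{-1}(Z)$ is a union of components of it. For one of these components $E$, the image of $E$ in $Z\cong\Omega$ has nonempty interior. So we can pick a point $w\in E$ which lies on no other component of $p^{-1}(Z')$, and at which $E\to\Omega$ is a submersion. Let $u_0\in\Omega$ be its image.

Choose a local section $\sigma:(\Omega,u_0)\to(E,w)$. Using a coordinate transversal to $E$, extend it to a map $\sigma(u,t)$ into $W$ with $\sigma(u,t)\notin p^{-1}(Z')$ for $t\neq0$. Let $\psi(u,t)$ be the image of $\sigma(u,t)$ in $\Sigma$. Then $\psi(u,0)=\varphi(u)$, and $\psi(u,t)\notin\Delta$ for $t\neq0$. The germ $\my=\psi^*Y$ is flat over $(\Omega\times\C,(u_0,0))$ and smooth over $\{t\neq0\}$, so it has the required properties.
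\end{proof}

\section{Main result on general cones.}\label{mainsec}
Let $\mx\to U$ be a family of cones. We consider the following generation condition.
\begin{cond}[\cg]
For general $u\in U$, the $R_u$-module $(T^1_u)_{\geq0}$ is generated by the image of $\kappa_u$.
\end{cond}

\subsection{On the deformations of the total space.}\label{total}
We first restate $\cg$ as a property of $\mx$.
\begin{lemma}\label{rigid}
Assume $\cg$. After shrinking $U$, every $B[x]$-linear map $\mi\to\mr$ of degree $\nu\geq0$ is induced by a $\C$-derivation of $B[x]$ of degree $\nu$.
\end{lemma}
\begin{proof}
A presentation of $\mi$ exhibits $\Hom(\mi,\mr)$ as the kernel of a map between finite free $\mr$-modules. By generic freeness we may assume that the cokernel of this map is flat over $B$. Then the fiber of $\Hom(\mi,\mr)$ at $u$ is $N_u$. We may also assume that the property in $\cg$ holds for all $u$.

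Let $\mathcal T$ be the quotient of $\Hom(\mi,\mr)$ by the maps induced by $\C$-derivations of $B[x]$. These derivations are generated over $B[x]$ by the $\partial/\partial x_i$ and by the vector fields on $U$. So the fiber of $\mathcal T$ at $u$ is $T^1_u/R_u\,\kappa_u(T_uU)$. For $\nu\geq0$, all fibers of the finite $B$-module $\mathcal T_\nu$ vanish, and hence $\mathcal T_\nu=0$.
\end{proof}

Fix $u_0\in U$ with local coordinates $u_1,\ldots,u_e$, and put
\[\hb=\C[[u_1,\ldots,u_e]],\qquad \Lambda=\hb[[t]],\qquad A=\Lambda[[x_1,\ldots,x_n]].\]
Degrees always refer to the variables $x_i$. We call an ideal $\mj\subset A$ \emph{admissible} if $t$ is not a zero divisor in $A/\mj$ and $\mj+tA=\mi A+tA$.

\begin{lemma}\label{division}
Let $k\geq1$, and let $\mj$ be an admissible ideal containing elements
\begin{equation}\label{shape}
F_i=f_i+th_i+t^kg_i,\qquad h_i\in\Lambda[x],\quad \deg h_i<\delta_i,\quad g_i\in A.
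\end{equation}
Write $g_i|_{t=0}=\sum_\nu g_{i,\nu}$ with $g_{i,\nu}\in\hb[x]_{\delta_i+\nu}$. Let $\sum a_if_i=0$ be a relation with $a_i\in\hb[x]_{\delta-\delta_i}$.
\begin{enumerate}
\item For every $\nu\geq0$ we have $\sum_i a_ig_{i,\nu}\in\mi\hb[x]$.
\item If all $g_i$ are zero, then $\sum(a_i+tb_i)F_i=0$ for some $b_i\in\Lambda[x]$ with $\deg b_i<\delta-\delta_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $1\leq j\leq k$ we construct $a_i^{(j)}\in\Lambda[x]$, with $a_i^{(j)}-a_i$ divisible by $t$ and of degree $<\delta-\delta_i$, such that
\begin{equation}\label{qj}
\sum_i a_i^{(j)}(f_i+th_i)=t^jq_j,\qquad q_j\in\Lambda[x],\quad\deg q_j<\delta.
\end{equation}
We start with $a_i^{(1)}=a_i$. Suppose that (\ref{qj}) holds for some $j\leq k$. Dividing $\sum a_i^{(j)}F_i$ by $t^j$, we get by admissibility
\begin{equation}\label{inJ}
q_j+t^{k-j}\sum_ia_i^{(j)}g_i\in\mj.
\end{equation}
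If $j<k$, then $q_j|_{t=0}\in\mi\hb[[x]]$. Since the $f_i$ are homogeneous, we can write $q_j|_{t=0}=\sum c_if_i$ with $c_i\in\hb[x]$ of degree $<\delta-\delta_i$. Then $a_i^{(j+1)}=a_i^{(j)}-t^jc_i$ satisfies (\ref{qj}) for $j+1$.

For $j=k$, (\ref{inJ}) gives $q_k|_{t=0}+\sum a_i\,g_i|_{t=0}\in\mi\hb[[x]]$. For $\nu\geq0$ the component of degree $\delta+\nu$ of this element is $\sum a_ig_{i,\nu}$. This proves (1).

If all $g_i$ are zero, the construction continues for all $j$. The $a_i^{(j)}$ have bounded degree, so they converge $t$-adically in $\Lambda[x]$. The limits give (2).
\end{proof}

The next proposition is Pinkham's reduction to negative weight, carried out on the total space. Notice that the automorphism $\Phi$ need not preserve the subring $\Lambda$.
\begin{prop}\label{form}
Let $U$ be as in Lemma \ref{rigid}, and let $\mj$ be admissible. There is a continuous $\C[[t]]$-automorphism $\Phi$ of $A$, equal to the identity modulo $t$, such that $\Phi(\mj)$ is generated by polynomials
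\[F_i=f_i+th_i,\qquad h_i\in\Lambda[x],\quad\deg h_i<\delta_i.\]
\end{prop}
\begin{proof}
By admissibility $\mj/t\mj=\mi\hb[[x]]$. So by Nakayama's lemma any lifts of the $f_i$ to $\mj$ generate $\mj$. They have the shape (\ref{shape}) with $k=1$.

Suppose that $\mj$ has generators of the shape (\ref{shape}) for some $k$. By Lemma \ref{division} (1), for each $\nu\geq0$ the assignment $f_i\mapsto g_{i,\nu}$ defines a homomorphism $\mi\hb[x]\to\mr\otimes_B\hb$ of degree $\nu$. As $\hb$ is flat over $B$, Lemma \ref{rigid} shows that it is induced by a derivation $\xi_\nu$ of degree $\nu$, which is a $\hb[x]$-linear combination of the $\partial/\partial x_i$ and the $\partial/\partial u_j$. The sum $\xi=\sum_{\nu\geq0}\xi_\nu$ converges to a derivation of $\hb[[x]]$, and we have
\[\sum_{\nu\geq0}g_{i,\nu}=\xi(f_i)+\sum_jc_{ij}f_j,\qquad c_{ij}\in\hb[[x]].\]
Define an automorphism $\Phi_k$ of $A$ by
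\[x_i\mapsto x_i-t^k\xi(x_i),\qquad u_j\mapsto u_j-t^k\xi(u_j),\qquad t\mapsto t.\]
By Taylor's formula $\Phi_k(F_i)\equiv F_i-t^k\xi(f_i)$ modulo $t^{k+1}$. The ideal $\Phi_k(\mj)$ is admissible, and it is generated by the elements
\[\Phi_k(F_i)-t^k\sum_jc_{ij}\Phi_k(F_j)\equiv f_i+th_i+t^k\sum_{\nu<0}g_{i,\nu}\pmod{t^{k+1}}.\]
They have the shape (\ref{shape}) with $k+1$ in place of $k$.

We repeat this for $k=1,2,\ldots$. At the $k$-th stage, both the automorphism and the matrix changing the generators are the identity modulo $t^k$. Hence their products converge $t$-adically to an automorphism and to an invertible matrix, and the proposition follows.
\end{proof}

We can now prove the main theorem.
\begin{thm}\label{main}
Let $\mx\to U$ be a family of cones satisfying $\cg$. Then either the general $X_u$ is not smoothable, or the general $X_u$ has a negative smoothing.

In the second case there are a smooth dominant morphism $U'=\Spec B'\to U$ and a graded quotient of $B'[x,z]$, flat over $B'$, whose reduction modulo $z$ is $\mr\otimes_BB'$ and whose fibers are negative smoothings of the corresponding $X_u$.
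\end{thm}
\begin{proof}
By \S\ref{fam} we may assume that every $X_u$ is smoothable. We shrink $U$ as in Lemma \ref{rigid}, and then take $u_0$ and $\my$ as in Lemma \ref{simul}.

\emph{Step 1: Polynomial equations.}

Lift the functions $x_i$ and $u_j$ from $\mx$ to $\my$. This writes the completed local ring of $\my$ as $A/\mj$ with $\mj$ admissible. Since $\my\setminus\{t=0\}$ is smooth and analytic local rings are excellent, the ring $(A/\mj)[1/t]$ is regular. By Proposition \ref{form} there are $F_i=f_i+th_i\in\Lambda[x]$, with $\deg h_i<\delta_i$, which generate an admissible ideal of $A$ and for which
\begin{equation}\label{regular}
\big(A/(F_1,\ldots,F_s)\big)[1/t]\ \text{ is regular.}
\end{equation}

\emph{Step 2: Flatness.}

Let $\tF_i\in\Lambda[x,z]$ be the homogenization of $F_i$ in degree $\delta_i$. Put
\[\tQ=\Lambda[x,z]/(\tF_1,\ldots,\tF_s),\qquad Q=\tQ/(z-1)=\Lambda[x]/(F_1,\ldots,F_s).\]
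Then $\tQ/z\tQ=\mr\otimes_B\Lambda$. Homogenizing the relations in Lemma \ref{division} (2), we see that every relation among the $f_i$ is the reduction modulo $z$ of a relation among the $\tF_i$.

It follows that $z$ is not a zero divisor in $\tQ$. Indeed, if $zq=\sum c_i\tF_i$, then the $c_i|_{z=0}$ form a relation among the $f_i$. After subtracting a lift of this relation, all $c_i$ are divisible by $z$, and so $q\in(\tF_1,\ldots,\tF_s)$. Thus each $\tQ_k$ is an extension of $\mr_k\otimes_B\Lambda$ by $\tQ_{k-1}$, and $\tQ$ is flat over $\Lambda$.

\emph{Step 3: The generic fiber of $\Spec Q\to\Spec\Lambda$ is smooth.}

The non-smooth locus of $\Spec\tQ\to\Spec\Lambda$ is defined by a homogeneous ideal, so it gives a closed subset $Z\subset\Proj\tQ$. Since $z$ has weight $1$, the chart $z\neq0$ of $\Proj\tQ$ is $\Spec Q$, and $Z$ meets it in the non-smooth locus of $\Spec Q\to\Spec\Lambda$.

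The closed fiber of $\Spec\tQ$ is $X_{u_0}\times\Spec\C[z]$, which is singular only along the $z$-axis. By flatness, the closed fiber of $Z$ is therefore the single point $\mathfrak m=(u,t,x)$ of $\Spec Q$. As $Z$ is proper over the local ring $\Lambda$, every point of $Z$ specializes to $\mathfrak m$.

Suppose that $\mathfrak p\in\Spec Q$ is a non-smooth point of the generic fiber. Then $\mathfrak p\subset\mathfrak m$ and $t\notin\mathfrak p$. The completion of $Q_{\mathfrak m}$ is $A/(F_1,\ldots,F_s)$, so by (\ref{regular}) and faithful flatness $Q_{\mathfrak p}$ is regular. But $Q_{\mathfrak p}$ is the local ring of the generic fiber at $\mathfrak p$, and over a field of characteristic $0$ a regular point is smooth. This is a contradiction.

\emph{Step 4: Spreading out.}

Let $B'\subset\Lambda$ be the $B$-algebra generated by the coefficients of the $F_i$ and of the lifts of a finite generating set of relations. It is a domain of finite type containing $B$. The argument of Step 2 applies to $B'[x,z]/(\tF_1,\ldots,\tF_s)$ and to each of its fibers. So this ring is flat over $B'$, and $z$ is not a zero divisor in any fiber.

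The generic fiber of $B'[x]/(F_1,\ldots,F_s)$ is smooth, because by Step 3 it is smooth after a field extension. After inverting a nonzero element of $B'$, all its fibers are smooth, and by generic smoothness so is $\Spec B'\to U$. The image of this morphism is a dense open subset, which finishes the proof.
\end{proof}

\subsection{On the normal bundle.}\label{normal}
From now on all weights are $1$. The relation between hyperplane sections of a curve and the twist of its normal bundle by $\mo(-1)$ is classical (see \cite{Pe}). We need the following version of it.
\begin{prop}\label{ineq}
Assume that $\cg$ holds and that the general $X_u$ is smoothable. Then the general $X_u$ has a negative smoothing $\tR$ such that the normal bundle $\mathcal N_V$ of $V=\Proj\tR\subset\p^n$ satisfies
\begin{equation}\label{numerical}
\chi(\mathcal N_V(k))\ \geq\ n+1+\sum_{i=0}^k\dim (N_u)_i\qquad\text{for }k\gg0.
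\end{equation}
\end{prop}
\begin{proof}
Let $\tR=P[z]/\tI$ be the fiber of the family in Theorem \ref{main} at a point $u'\in U'$ over a general $u$. Put $\tN=\Hom_{P[z]}(\tI,\tR)$. As $z$ is not a zero divisor in $\tR$, we have $\tI/z\tI=I_u$ and an exact sequence
\[0\to\tN(-1)\xrightarrow{\ z\ }\tN\xrightarrow{\ \alpha\ }N_u.\]

The image of $\alpha$ is an $R_u$-submodule containing the $\partial/\partial x_i$. It also contains the image of $\kappa_u$. Indeed, any $v\in T_uU$ lifts to some $v'\in T_{u'}U'$, and by flatness $\tF_i\mapsto v'(\tF_i)$ defines an element of $\tN_0$ which $\alpha$ sends to $\kappa_u(v)$. By $\cg$, the map $\alpha$ is thus surjective in all degrees $\geq0$. Therefore
\[\dim\tN_k=\dim\tN_{-1}+\sum_{i=0}^k\dim(N_u)_i.\]
The sheaf associated to $\tN$ is $\mathcal N_V$, so the left hand side is $\chi(\mathcal N_V(k))$ for $k\gg0$.

It remains to check that $\partial/\partial x_1,\ldots,\partial/\partial x_n,\partial/\partial z$ are linearly independent in $\tN_{-1}$. If not, a nonzero constant vector field preserves $\tI$, and so $\Spec\tR$ is invariant under a nonzero translation. Being smooth outside the origin, it is then smooth everywhere, and hence it is a linear space. Then $X_u$ is a linear space too, which contradicts the definition of a cone.
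\end{proof}

\subsection{Application to lines through the origin.}\label{applines}
Let $r>n\geq2$. A general set $\Gamma$ of $r$ points in $\p^{n-1}$ has the Hilbert function
\[h(k)=\min\{r,\ \dim P_k\}.\]
Let $U\subset(\p^{n-1})^r$ be a dense affine open subset on which the points are distinct and have this Hilbert function. The evaluation maps on $P_k$ have constant rank on $U$. So the reduced cones $X_\Gamma$ form a family of cones over $U$, and $L_r^n$ denotes its general member.

\begin{thm}\label{lines}
$L^n_r$ is smoothable if and only if the general $\Gamma$ is a hyperplane section of a smooth connected projectively normal curve $C\subset\p^n$. In that case $C$ has genus $g(n,r)$, and
\[(n-3)\,g(n,r)\leq2r-4.\]
\end{thm}

\begin{coro}\label{list}
$L^n_r$ is not smoothable in the following cases.
\begin{enumerate}
\item $n=4$ and $r\geq31$;
\item $n=5$ and $r\geq19$;
\item $n\geq6$ and $r>n+2+6/(n-5)$.
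\end{enumerate}
For $n\geq6$, the only other non-smoothable cases are $(n,r)=(6,10)$, $(6,12)$, $(7,11)$ and $(8,12)$.
\end{coro}
\begin{proof}
Assume that $L_r^n$ is smoothable, and write $g=g(n,r)$. For $n=4$ we have $g\geq(r-4)+(r-10)+(r-20)$, so $3r-34\leq2r-4$ and $r\leq30$. For $n=5$ we have $g\geq(r-5)+(r-15)$, so $4r-40\leq2r-4$ and $r\leq18$. For $n\geq6$ we have $g\geq r-n$, so
\[(n-5)r\leq n^2-3n-4=(n-5)(n+2)+6.\]

Now let $n\geq6$ and $r\leq n+2+6/(n-5)$. Then $r\leq\binom{n+1}2$ and $g=r-n$, and we quote the known answer (\cite[\S11]{Pi}, \cite[Proposition 10]{St1}, \cite[\S3]{St2}). For $g\leq2$ the curve $L^n_r$ is smoothable. For $g\geq3$ it is smoothable exactly when $r$ general points of $\p^{g-1}$, the Gale transform of $\Gamma$, lie on a canonical curve of genus $g$. The largest number of general points on such a curve is $g+5+\lfloor6/(g-2)\rfloor$, except that it is $9$ for $g=4$ and $11$ for $g=6$ (see also \cite{LV}).

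For $g\geq3$, the inequalities $r\leq g+5+6/(g-2)$ and $r\leq n+2+6/(n-5)$ both say that $(n-5)(g-2)\leq6$. So the exceptions are $g=4$ with $n=6,7,8$, and $g=6$ with $n=6$.
\end{proof}

To prove Theorem \ref{lines}, we check the generation condition.
\begin{lemma}\label{cglines}
For $\Gamma\in U$ and $k\geq0$, the space $(N_\Gamma)_k$ has dimension $(n-1)r$ and is equal to $P_k\cdot\kappa_\Gamma(T_\Gamma U)$. In particular $\cg$ holds.
\end{lemma}
\begin{proof}
Write $R=P/I$ for the coordinate ring of $\Gamma$, and let $y$ be a linear form vanishing at no point of $\Gamma$. Then $R\subset R[1/y]=\bigoplus_{k\in\mathbb Z}H^0(\mo_\Gamma(k))$, and
\[\Hom_P(I,R[1/y])_k=H^0(\mathcal N_{\Gamma}(k)),\]
where $\mathcal N_\Gamma$ is the normal bundle of $\Gamma$ in $\p^{n-1}$.

If $I_j\neq0$, then $h(i)=r$ for all $i\geq j$, so $R$ and $R[1/y]$ agree in degrees $\geq j$. Hence a homomorphism $I\to R[1/y]$ of degree $k\geq0$ takes its values in $R$, and $(N_\Gamma)_k=H^0(\mathcal N_\Gamma(k))$. Under this identification $\kappa_\Gamma$ is, up to sign, the natural isomorphism $\bigoplus_{p\in\Gamma}T_p\p^{n-1}\cong H^0(\mathcal N_\Gamma)$. Finally, multiplication by $y^k$ is an isomorphism $H^0(\mathcal N_\Gamma)\to H^0(\mathcal N_\Gamma(k))$.
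\end{proof}

\begin{proof}[Proof of Theorem \ref{lines}]
Suppose that $\Gamma=C\cap\{z=0\}$ with $C$ smooth and projectively normal. The coordinate ring $\tR$ of $C$ is Cohen--Macaulay, so $\tR/z\tR$ is the coordinate ring of $\Gamma$. Thus $\tR$ is a negative smoothing of $X_\Gamma$. Moreover, for $k\gg0$
\[\dim\tR_k=\sum_{i=0}^kh(i)=rk+1-g(n,r),\]
so $C$ has degree $r$ and genus $g=g(n,r)$.

Conversely, suppose that $L^n_r$ is smoothable. By Lemma \ref{cglines} and Proposition \ref{ineq}, the general $X_\Gamma$ has a negative smoothing $\tR$ satisfying (\ref{numerical}). The ring $\tR$ is Cohen--Macaulay of dimension $2$, because $z$ is not a zero divisor and $\tR/z\tR$ is Cohen--Macaulay of dimension $1$. So the smooth curve $C=\Proj\tR$ is connected and projectively normal, with hyperplane section $\Gamma$.

The bundle $\mathcal N_C$ has rank $n-1$ and degree $(n+1)r+2g-2$. By Riemann--Roch and Lemma \ref{cglines}, (\ref{numerical}) reads
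\[(n+1)r-(n-3)(g-1)+k(n-1)r\ \geq\ n+1+(k+1)(n-1)r.\]
This simplifies to $(n-3)g\leq2r-4$.
\end{proof}

\subsection{Application to apolar algebras.}\label{appapolar}
Let $P$ act on $D=\C[y_1,\ldots,y_n]$ by differentiation, written $p\circ G$. Fix integers $d_1,\ldots,d_m\geq1$. The \emph{apolar algebra} of forms $G_a\in D_{d_a}$ is
\[R=P/I,\qquad I=\Ann(G_1,\ldots,G_m).\]
Let $U\subset\bigoplus_aD_{d_a}$ be a dense affine open subset on which the map $p\mapsto(p\circ G_a)_a$ has constant rank in every degree. The apolar algebras form a family of $0$-dimensional cones over $U$. Let $\ell$ be their length.

\begin{thm}\label{apolar}
The apolar algebra $R=P/I$ of general forms of degrees $d_1,\ldots,d_m$ is smoothable if and only if it is an Artinian reduction of the coordinate ring of $\ell$ distinct points in $\p^n$. In that case
\begin{equation}\label{artin}
\sum_{a=1}^m\dim I_{\leq d_a}\ \leq\ n\ell-n-1.
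\end{equation}
\end{thm}
The left hand side of (\ref{artin}) is the quantity which occurs in Iarrobino's count of inhomogeneous compressed algebras \cite{Ia}.
\begin{proof}
We first check $\cg$. For $k\geq0$ define
\[\beta_k:N_k\to\bigoplus_a(I_{d_a-k})^{\vee},\qquad\beta_k(\phi)=\big(p\mapsto\phi(p)\circ G_a\big)_a.\]
This map is injective. Indeed, let $\beta_k(\phi)=0$ and $p\in I_j$. For every $q\in P_{d_a-k-j}$ we have $q\circ(\phi(p)\circ G_a)=\phi(qp)\circ G_a=0$. So the form $\phi(p)\circ G_a$, of degree $d_a-k-j$, is zero for all $a$. This means $\phi(p)=0$ in $R$.

Let $H=(H_a)\in\bigoplus_aD_{d_a}$ be a tangent vector to $U$. Differentiating the identities $f_i\circ G_a=0$ gives $\kappa(H)(p)\circ G_a=-p\circ H_a$ for $p\in I$. Hence for $q\in P_k$
\[\beta_k\big(q\,\kappa(H)\big)=\big(p\mapsto-p\circ(q\circ H_a)\big)_a.\]
The $H_a$ can be chosen independently of each other, $P_k\circ D_{d_a}=D_{d_a-k}$, and $D_{d_a-k}$ is the dual space of $P_{d_a-k}$. So these elements span the target of $\beta_k$. Therefore
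\[N_k=P_k\cdot\operatorname{Im}\kappa,\qquad\dim N_k=\sum_a\dim I_{d_a-k},\]
and $\cg$ holds.

A negative smoothing of $R$ is the same as the coordinate ring $\tR$ of a set $V\subset\p^n\setminus\{z=0\}$ of $\ell$ distinct points with $\tR/z\tR=R$. So the first statement is Theorem \ref{main}. Since $\chi(\mathcal N_V(k))=n\ell$, the second one is Proposition \ref{ineq}.
\end{proof}

\begin{coro}\label{gor}
The apolar algebra of a general form of degree $d$ in $n$ variables is not smoothable if $n\geq4$ and $d\geq9$, if $n\geq5$ and $d\geq5$, or if $n\geq8$ and $d\geq3$.
\end{coro}
\begin{proof}
The Hilbert function of this algebra is $k\mapsto\min\{\dim P_k,\dim P_{d-k}\}$ (see \cite{IE}, \cite{Ia}). Hence
\[\ell=\binom{n+\lfloor d/2\rfloor}{n}+\binom{n+\lfloor (d-1)/2\rfloor}{n},\qquad\dim I_{\leq d}=\binom{n+d}n-\ell.\]
By (\ref{artin}), it is not smoothable when $\binom{n+d}n\geq(n+1)\ell$. Put $c=\lceil d/2\rceil$. For both parities of $d$ we have
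\[\rho(n,c):=\frac{\binom{n+d}n}{(n+1)\ell}=\frac1{n+1}\prod_{i=1}^{n-1}\frac{2c+i}{c+i}.\]
Each factor increases with $c$. Also $\rho$ does not decrease with $n$, because
\[\frac{\rho(n+1,c)}{\rho(n,c)}=\frac{(n+1)(2c+n)}{(n+2)(c+n)}=1+\frac{n(c-1)}{(n+2)(c+n)}.\]
The corollary follows from $\rho(4,5)=143/140$, $\rho(5,3)=1$ and $\rho(8,2)=55/54$.
\end{proof}

Iarrobino \cite[Example 4.3]{Ia} found non-smoothable algebras of length $78$ in three variables by counting inhomogeneous ones. They can be chosen graded.
\begin{coro}
The apolar algebra of five general ternary forms of degree $7$ and two general ternary forms of degree $6$ has length $78$ and is not smoothable.
\end{coro}
\begin{proof}
The Hilbert function is at most $(1,3,6,10,15,21,17,5)$. To see that this bound is attained, split $21$ general linear forms into five groups of four or five, and take the sum of the seventh powers in each group. The $21$ fifth powers form a basis of $D_5$, so the sixth powers are independent, and so are the seventh powers. Hence the five septics have $15$ independent first derivatives. Up to five general points impose independent conditions on conics, so the second derivatives span $D_5$. Two general sextics then raise the value in degree $6$ to $17$.

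Thus $\ell=78$, and the left hand side of (\ref{artin}) is $5(120-78)+2(84-73)=232$. The right hand side is $230$.
\end{proof}

\begin{rem}\label{tangent}
Corollaries \ref{list} and \ref{gor} cannot be proved by showing that $T^1$ vanishes in negative degrees. If $r=\dim P_j$ for some $j$, then the proof of Lemma \ref{cglines} also gives $\dim(N_\Gamma)_{-1}=(n-1)r$. For the apolar algebra of a general form of even degree $d$, the ideal $I^2$ starts in degree $d+2$, and Gorenstein duality gives $N_{-1}\cong((I/I^2)_{d+1})^{\vee}=(P_{d+1})^\vee$. In both situations the trivial deformations account for only $n$ of these dimensions.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Ar} M. Artin, \emph{Versal deformations and algebraic stacks}, Invent. Math. 27 (1974), 165--189.
\bibitem{Bi} J. Bingener, \emph{Offenheit der Versalit\"at in der analytischen Geometrie}, Math. Z. 173 (1980), 241--281.
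\bibitem{Bu} R.-O. Buchweitz, \emph{Contributions \`a la th\'eorie des singularit\'es}, Th\`ese, Universit\'e Paris VII, 1981.
\bibitem{BB} W. Buczy\'nska and J. Buczy\'nski, \emph{Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes}, J. Algebraic Geom. 23 (2014), 63--90.
\bibitem{El} R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. (4) 6 (1973), 553--603.
\bibitem{Gra} H. Grauert, \emph{\"Uber die Deformation isolierter Singularit\"aten analytischer Mengen}, Invent. Math. 15 (1972), 171--198.
\bibitem{Gre} G.-M. Greuel, \emph{On deformation of curves and a formula of Deligne}, in: Algebraic Geometry (La R\'abida, 1981), Lecture Notes in Math. 961, Springer, 1982, 141--168.
\bibitem{Ia} A. Iarrobino, \emph{Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc. 285 (1984), 337--378.
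\bibitem{IE} A. Iarrobino and J. Emsalem, \emph{Some zero-dimensional generic singularities; finite algebras having small tangent space}, Compositio Math. 36 (1978), 145--188.
\bibitem{IK} A. Iarrobino and V. Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.
\bibitem{Je} J. Jelisiejew, \emph{Open problems in deformations of Artinian algebras, Hilbert schemes and around}, arXiv:2307.08777.
\bibitem{LV} E. Larson and I. Vogt, \emph{Interpolation for Brill--Noether curves}, Forum Math. Pi 11 (2023), e25.
\bibitem{Mu} D. Mumford, \emph{Pathologies IV}, Amer. J. Math. 97 (1975), 847--849.
\bibitem{Pe} D. Perrin, \emph{Courbes passant par $m$ points g\'en\'eraux de $\p^3$}, M\'em. Soc. Math. France 28--29 (1987).
\bibitem{Pi} H. Pinkham, \emph{Deformations of algebraic varieties with $\mathbb G_m$ action}, Ast\'erisque 20 (1974).
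\bibitem{St1} J. Stevens, \emph{On the number of points determining a canonical curve}, Indag. Math. 51 (1989), 485--494.
\bibitem{St2} J. Stevens, \emph{Non-smoothable curve singularities}, arXiv:2504.00854.
\bibitem{Sz} R. Szafarczyk, \emph{New elementary components of the Gorenstein locus of the Hilbert scheme of points}, arXiv:2206.03732.
\end{thebibliography}

\end{document}
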